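\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}.}

\begin{document}

\title[Mean-field reflected BSDEs without smallness]
{Mean-field reflected BSDEs without smallness conditions:
exact criteria on the obstacle}
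\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which obstacles $h$ the BSDE reflected on $h(Y_t,\P_{Y_t})$ can be
solved for all Lipschitz drivers and all terminal values that satisfy the
constraint. For a continuous lower obstacle we prove existence, with no
Lipschitz or growth assumption on $h$, under a truncation condition which is
necessary for well-posedness. For a smooth obstacle, there is a unique solution
with Lipschitz dependence on the driver if and only if
$\partial_yh(y,\mu)+\mu(\{y\})\,\partial_\mu h(y,\mu)(y)<1$ whenever $\mu$
satisfies the constraint and has an atom $y$ on the barrier. For obstacles
$h(Y_t,\E[Y_t])$ we give an explicit necessary and sufficient condition for
existence. It also characterizes well-posedness when $h$ is smooth, critical
cases included. Uniqueness can fail at a corner of $h$, and we find the exact
threshold on the slopes.
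\end{abstract}

\maketitle

\section{Introduction}

A reflected backward stochastic differential equation (BSDE), in the sense of
El Karoui {\it et al.} \cite{EKPPQ}, describes a value process that is kept
above a given barrier with the least possible effort. In a pool of life
insurance contracts, the solvency level of one contract may depend on its own
reserve and on the reserves of the others. This led Djehiche, Elie and
Hamad\`ene \cite{DEH} to the equation
\begin{equation}\label{MF}
\left\{\begin{array}{l}
\displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,\P_{Y_s})\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,
\quad t\le T,\\[2mm]
\displaystyle Y_t\ge h(Y_t,\P_{Y_t}),\quad t\le T,\qquad
\int_0^T\big(Y_t-h(Y_t,\P_{Y_t})\big)\,dK_t=0 .
\end{array}\right.
\end{equation}
Their main theorem concerns drivers that do not depend on $z$ and obstacles
$h(Y_t,\E[Y_t])$ with Lipschitz constants $\gamma_1,\gamma_2$ in the two
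variables. It gives a unique $L^p$ solution, $p>1$, when
\begin{equation}\label{small}
(\gamma_1+\gamma_2)^{\frac{p-1}{p}}
\Big\{\Big(\frac{p}{p-1}\Big)^p\gamma_1+\gamma_2\Big\}^{\frac1p}<1,
\end{equation}
and a unique $L^1$ solution when $\gamma_1+\gamma_2<1$. It extends to obstacles
that are Lipschitz for the Wasserstein distance.

Djehiche, Dumitrescu and Zeng \cite{DDZ} allowed jumps and $z$-dependent drivers
under another smallness condition. Hu, Moreau and Wang \cite{HMW} treated random
obstacles and $z$-dependent drivers under \eqref{small}, and quadratic drivers
with bounded data under $\gamma_1+\gamma_2<1$; see \cite{Li} for a recent
account of such conditions. Qian \cite{Qian} studied smooth concave constraints
for a different equation, whose reflection term has a mean-field component.
Conditions like \eqref{small} exclude constraints as simple as
\begin{equation}\label{examples}
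Y_t\ge\E[Y_t]-1,\qquad
Y_t\ge\E[Y_t]+\theta\sqrt{\operatorname{Var}(Y_t)}-1 .
\end{equation}

In this paper we fix one obstacle and ask whether \eqref{MF} is solvable, or
well posed, for all data. The Lipschitz constants of $h$ do not decide this
question. Our standing assumption is only that $h$ is a continuous lower
obstacle, meaning that $y-h(y,\mu)$ has the sign of $y-g(\mu)$ for some number
$g(\mu)$. This is automatic when $\gamma_1<1$. We allow every $p\ge1$, and the
driver may depend on $z$ when $p>1$. We write $g[X]=g(\P_X)$.

\smallskip
\noindent{\it Existence.} A solution exists for all data as soon as
\[
X\ge g[X]\ \text{ and }\ x>g[X]\quad\Longrightarrow\quad g[X\vee x]<x .
\]
No regularity beyond continuity and no growth bound is needed. This condition is
necessary for well-posedness, and its non-strict version is necessary for
existence (Theorem \ref{thm-exist} and Proposition \ref{prop-nec}).

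\smallskip
\noindent{\it Smooth obstacles.} The equation is well posed, with Lipschitz
dependence on the driver, if and only if
\begin{equation}\label{index-h}
\partial_yh(y,\mu)+\mu(\{y\})\,\partial_\mu h(y,\mu)(y)<1
\end{equation}
whenever $y=g(\mu)$, $\mu([y,\infty))=1$ and $\mu(\{y\})>0$
(Theorem \ref{thm-index}). Thus $\gamma_1+\gamma_2$ is replaced by a quantity
that involves only the atom of the law on the barrier. Both constraints in
\eqref{examples} qualify, for every real $\theta$.

\smallskip
\noindent{\it Obstacles $h(Y_t,\E[Y_t])$.} This is the setting of the main
theorem of \cite{DEH}. Here $g$ is a function of the mean $m$, and we put
$G(m)=m-g(m)$. A solution exists for all data if and only if
\[
m<m'\ \text{ and }\ G(m)\ge0\quad\Longrightarrow\quad
G(m')\ge G(m)\ \text{ and }\ G(m')>0 .
\]
If $g$ is $C^1$, the solution is then unique. The same is false for Lipschitz
$g$: at a corner with slopes $-c<-1$ and $\kappa$, the threshold for uniqueness
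is $\kappa=c/(2e^{(c-1)/2}-1)$. For the drivers in that theorem, this gives a
complete list of the well-posed $C^1$ obstacles and of the well-posed piecewise
affine ones (Corollary \ref{cor}).

\smallskip
The closest precedent that we know for \eqref{index-h} concerns a forward
equation. Baker, Hambly and Jettkant \cite{BHJ} showed that the reflected
process $X_t=X_0+W_t-\alpha\E[L_t]+L_t$ exists until
$\alpha\,\P(X_t=0)\ge1$, and they settled the critical case $\alpha=1$.
Several of our tools are also borrowed. We linearize the driver as in
\cite{HMW}, approximate by a delay as in Tonelli's method for ordinary
differential equations, and obtain compactness from the decoupling of Geiss and
Ylinen \cite{GY}. Lemma \ref{lem-key} is in the spirit of the invariant convex
sets of Dupuis and Ishii \cite{DI}. The counterexample at a corner uses a
self-similar spiral, as do the examples of Mandelbaum and of Bernard and
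El Kharroubi \cite{BEK} for the Skorohod problem in an orthant.

Section \ref{sec-form} contains the assumptions and basic estimates.
Section \ref{sec-exist} deals with existence and Section \ref{sec-index} with
smooth obstacles. Section \ref{sec-mean} treats $h(Y_t,\E[Y_t])$ and ends with
the cases that we leave open.

\subsection*{Notation}
Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\Fc,\P)$, with
augmented filtration $(\Fc_t)_{t\ge0}$, and let $\E_t=\E[\,\cdot\,|\Fc_t]$.
We fix $p\in[1,\infty)$ and use the following spaces.
\begin{itemize}
\item[(i)] $L^p$, with norm $\|\cdot\|_p$.
\item[(ii)] $\Pc_p$, the laws on $\R$ with finite $p$-th moment, with the
Wasserstein distance $W_p$.
\item[(iii)] $\Sc^p$, the continuous adapted processes with
$\sup_{t\le T}|Y_t|\in L^p$, and $\Sc^p_i$, its nondecreasing elements that
start from $0$.
\item[(iv)] $\Hc^q$, $q>0$, the progressive processes with
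$\E[(\int_0^T|Z_t|^2dt)^{q/2}]<\infty$.
\end{itemize}
Once a number $\lambda\ge0$ has been chosen, a tilde denotes multiplication by
$e^{\lambda t}$, as in $\tilde Y_t=e^{\lambda t}Y_t$. The constant $C$ may
change from line to line.

\section{Formulation of the problem}\label{sec-form}

\subsection{Assumptions on $(f,h,\xi)$}\ \par

\medskip\noindent\underline{\bf Assumption (H1)}.
The map $h:\R\times\Pc_p\to\R$ is continuous. For every $\mu$ there is
$g(\mu)\in\R$ such that $y-h(y,\mu)$ is negative for $y<g(\mu)$ and positive for
$y>g(\mu)$.

\medskip
This assumption is in force throughout. The function $g$ is continuous, because
the signs at $g(\mu)\pm\eps$ persist near $\mu$. The second line of \eqref{MF}
says exactly that $Y$ is reflected on the deterministic barrier
$\ell(t)=g[Y_t]$. We call $X\in L^p$ \emph{admissible} if $X\ge g[X]$ a.s.

\medskip\noindent\underline{\bf Assumption (H2)}.
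\begin{itemize}
\item[(i)] $T>0$, and $\xi$ is $\Fc_T$-measurable and admissible.
\item[(ii)] $f(t,\omega,y,z,\mu)$ is progressively measurable,
$f^0_t:=f(t,0,0,\delta_0)$ satisfies $\E\int_0^T|f^0_t|^pdt<\infty$, and
\[
|f(t,y,z,\mu)-f(t,y',z',\mu')|\le C_f\big(|y-y'|+|z-z'|+W_p(\mu,\mu')\big).
\]
\item[(iii)] If $p=1$, then $f$ does not depend on $z$.
\end{itemize}
By \emph{data} we mean a triple $(T,\xi,f)$ satisfying (H2).

\subsection{Solutions and well-posedness}

\begin{definition}\label{def}
A solution is a triple $(Y,Z,K)$ satisfying \eqref{MF}. For $p>1$ it must belong
to $\Sc^p\times\Hc^p\times\Sc^p_i$. For $p=1$, $Y$ must be continuous and of
class (D), $Z\in\Hc^q$ for all $q<1$, and $K\in\Sc^1_i$. The obstacle $h$ is
\begin{itemize}
\item[(1)] \emph{solvable} if a solution exists for all data;
\item[(2)] \emph{well posed} if a unique solution exists for all data;
\item[(3)] \emph{stable} if it is solvable and, for all data and every solution
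$Y$, there are $C,\eta>0$ with the following property. If $\psi$ is progressive
and $\Delta:=(\E\int_0^T|\psi_t|^pdt)^{1/p}\le\eta$, then every solution $Y'$
for $(T,\xi,f+\psi)$ satisfies $\sup_t\|Y_t-Y'_t\|_p\le C\Delta$.
\end{itemize}
\end{definition}

Since $Y$ determines $(Z,K)$, a stable obstacle is well posed. If $h$ is
solvable, a solution on $[T/2,T]$ extends to $[0,T]$, because its value at $T/2$
is admissible. Every law on $\R$ is the law of an $\Fc_{T/2}$-measurable
variable. We use these two facts in the counterexamples.

\begin{remark}
In \cite{DEH} the assumption is $f^0\in\Hc^p$. For $p\le2$ it implies the
integrability in (H2). If $p>2$ and the coefficients depend on the law through
its mean, apply our results with exponent $2$. Each solution then solves a
standard reflected BSDE with a bounded barrier, so it is an $L^p$ solution by
Theorem \ref{thm-app}. Hence all the data of the main theorem of \cite{DEH} are
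covered.
\end{remark}

\subsection{Basic estimates}
Consider a continuous semimartingale $V$ with
\begin{equation}\label{V}
-dV_r=(\alpha_r+\beta_r\cdot\zeta_r)\,dr+dA_r-\zeta_r\,dB_r ,
\end{equation}
where $|\beta|\le C_f$, $\int_0^T|\alpha_r|dr\in L^p$, and $A$ is continuous with
finite variation. If $p>1$ we assume $V\in\Sc^p$. If $p=1$ we assume that $V$ is
of class (D) and $\beta=0$. We call $\alpha$ the \emph{drift}. The processes
$\pm\tilde V$ have the same form, with the same $\beta$ and with drift
$\pm(\tilde\alpha-\lambda\tilde V)$.

Let $\Q$ be the measure whose density is the stochastic exponential of
$\int\beta\,dB$. Let $\bar p\in(1,p]$, or $\bar p=p=1$. By the conditional
H\"older inequality,
\begin{equation}\label{Q}
\|\E^\Q_t[X]-\E_t[X]\|_{\bar p}\le\varpi(s-t)\,\|X\|_{\bar p}
\quad\text{for $\Fc_s$-measurable $X$ and $t\le s\le T$.}
\end{equation}
Here $\varpi$ is nondecreasing, depends only on $(C_f,\bar p)$, and satisfies
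$\varpi(0+)=0$. In particular $\|\E^\Q_t[X]\|_{\bar p}\le C\|X\|_{\bar p}$.

\begin{lemma}\label{lem-tanaka}
Let $\sigma$ be a stopping time with values in $[t,T]$ and let $x\in L^p$ be
$\Fc_t$-measurable. If $\1_{\{V>x\}}dA\le0$ on $[t,\sigma]$, then
\[
(V_t-x)^+\le\E^\Q_t\Big[(V_\sigma-x)^++\int_t^\sigma\1_{\{V_r>x\}}\alpha_r\,dr\Big].
\]
\end{lemma}

\begin{proof}
Apply Tanaka's formula and drop the local time and the integral against $dA$.
The remaining stochastic integral is taken against the $\Q$-Brownian motion
$B-\int\beta\,dr$. Localize, take conditional expectations and pass to the
limit, using that $V$ is of class (D) under $\Q$.
\end{proof}

Fix data $(T,\xi,f)$. Let $\ell:[0,T]\to\R$ and $\mu:[0,T]\to\Pc_p$ be
continuous, with $\ell(T)\le\xi$. We denote by $Y^{\ell,\mu}$ the solution of
the standard reflected BSDE with terminal value $\xi$, driver $f(t,y,z,\mu_t)$
and barrier $\ell$ (Theorem \ref{thm-app}).

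\begin{lemma}\label{lem-diff}
{\rm(a)} Let $v=Y^{\ell,\mu}-Y^{\ell',\mu'}$, $u=\ell-\ell'$ and
$w(t)=W_p(\mu_t,\mu'_t)$. Then $v$ has the form \eqref{V} with
$|\alpha|\le C_f(|v|+w)$, with $dA\le0$ on $\{v>u\}$ and with $dA\ge0$ on
$\{v<u\}$. If $f$ does not depend on $z$, then $\beta=0$. Moreover
\begin{equation}\label{supnorm}
\|v_t\|_\infty\le C\max_{[t,T]}(|u|+w).
\end{equation}
{\rm(b)} Let $Y$ and $Y'$ correspond to the same $(\ell,\mu)$, with terminal
values $\xi,\xi'$ and $C_f$-Lipschitz drivers $f,f'$. Then
\[
\|Y_t-Y'_t\|_{\bar p}\le
C\Big\||\xi-\xi'|+\int_t^T|f-f'|(r,Y_r,Z_r,\mu_r)\,dr\Big\|_{\bar p}.
\]
\end{lemma}

\begin{proof}
Linearize the driver in $z$ and take $A=K-K'$. On $\{v>u\}$ we have
$Y^{\ell,\mu}-\ell>Y^{\ell',\mu'}-\ell'\ge0$, so $dK=0$. Likewise $dK'=0$ on
$\{v<u\}$. Take $\lambda=2C_f$ and $x=e^{\lambda T}\max_{[t,T]}(|u|+w)$. The
drift of $\pm\tilde v$ is nonpositive on $\{\pm\tilde v>x\}$, so
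Lemma \ref{lem-tanaka} gives \eqref{supnorm}. For (b), apply the same lemma to
$\pm(\tilde Y-\tilde Y')$ with $\lambda=C_f$ and $x=0$.
\end{proof}

\section{Existence of a solution via a delayed scheme}\label{sec-exist}

The \emph{truncation condition} is
\begin{equation}\label{TC}\tag{TC}
g[X\vee x]<x\quad\text{for every admissible $X$ and every real $x>g[X]$.}
\end{equation}
We first show that it cannot be avoided.

\begin{proposition}\label{prop-nec}
If $h$ is solvable, then $g[X\vee x]\le x$ for every admissible $X$ and every
$x\ge g[X]$. If $h$ is well posed, then \eqref{TC} holds.
\end{proposition}

\begin{proof}
Let $X$ be admissible and $\Fc_{T/2}$-measurable, and let $x_2>x_1:=g[X]$.
Let $b$ be the affine function with $b(T/2)=x_2$ and $b(T)=x_1$. Let $Y$ be a
solution for $\xi=X$ and $f=n(b(t)-y)^+$, with barrier $\ell$. For
$t\in[T/2,T]$ put $x(t)=b(t)\vee\max_{[t,T]}\ell$. We claim that
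\[
X\vee\big(x(t)-|b'|/n\big)\le Y_t\le X\vee x(t).
\]
On $[t,T]$, both $f$ and $dK$ vanish when $Y>X\vee x(t)$, so
Lemma \ref{lem-tanaka} gives the upper bound. As $Y$ is a supermartingale,
$Y_t\ge X\vee\max_{[t,T]}\ell$. Finally, the drift of $V=b-|b'|/n-Y$ is negative
on $\{V>0\}$ and $V_T<0$, so $V\le0$ by the same lemma. This proves the claim.

By continuity there is $t\in[T/2,T]$ with $x(t)=x_2$. At that time
$g[Y_t]\le x_2$ and $|Y_t-X\vee x_2|\le|b'|/n$. Letting $n\to\infty$ gives
$g[X\vee x_2]\le x_2$.

Suppose now that $g[X\vee x_2]=x_2$. Then $\P(X<x_2)>0$. Let $b$ be affine with
$b(T/2)=x_1$ and $b(T)=x_2$, and take
\[
\xi=X\vee x_2,\qquad f_t=-b'\,\1_{\{X<b(t)\}}\1_{\{t\ge T/2\}} .
\]
By the first part, $Y_t=X\vee b(t)$ with $Z=0$ and $dK=0$ is a solution on
$[T/2,T]$. So is $Y_t=\xi$ with $Z=0$ and $dK_t=-f_t\,dt$, because $\xi=g[\xi]$
wherever $f_t\ne0$. Hence $h$ is not well posed.
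\end{proof}

The next lemma takes the place of a growth assumption on $h$.

\begin{lemma}\label{lem-growth}
Assume \eqref{TC}, and let $\xi$ be admissible. There are $x_0,\eps_0>0$ such
that, for all $x\ge x_0$ and $X\in L^p$,
\[
X\ge x\ \text{ and }\ g[X]\ge x\quad\Longrightarrow\quad
\E[X^p\1_{\{X>x\}}]>\eps_0 .
\]
\end{lemma}

\begin{proof}
Let $b=g[\xi]+1$, so that $g[\xi\vee b]<b$. Choose $x_0>|b|$ so large that
$X_0=(\xi\vee b)\wedge x_0$ satisfies $g[X_0]<b$. Suppose that $X\ge x\ge x_0$
and $\E[X^p\1_{\{X>x\}}]\le\eps_0$. Put
$X_1=X_0\1_{\{X=x\}}+X\1_{\{X>x\}}$. Then $X_1\ge b$ and
$\|X_1-X_0\|_p\le2\eps_0^{1/p}$. For small $\eps_0$ we get $g[X_1]<b$, so $X_1$
is admissible. Since $X_1\vee x=X$, condition \eqref{TC} gives $g[X]<x$.
\end{proof}

\begin{theorem}\label{thm-exist}
Under {\rm(H1)} and \eqref{TC}, equation \eqref{MF} has a solution for all data
satisfying {\rm(H2)}.
\end{theorem}

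\begin{proof}
Let $N>|g[\xi]|$ and $g_N=g\wedge N$. Then $g_N$ also satisfies \eqref{TC}.
Indeed, let $X\ge g_N[X]$ and $x>g_N[X]$. Either $g[X]\le N$, and \eqref{TC} for
$g$ applies, or $x>N\ge g_N[X\vee x]$. In Steps 1 to 4 we solve the equation
with $g_N$ in place of $g$. In Step 5 we remove the cutoff.

\step{1} The scheme and its bounds.

For $n\ge1$ put $t^+=(t+T/n)\wedge T$. Working backward over $n$ intervals of
length $T/n$, we construct $Y^n=Y^{\ell^n,\mu^n}$ with
\[
\mu^n_t=\P_{Y^n_{t^+}},\qquad \ell^n(t)=g_N(\mu^n_t).
\]
Both functions are continuous. Take $\lambda=3C_f$,
$M=\max_t\|\tilde Y^n_t\|_p$ and $x=e^{\lambda T}N+M/2$. After linearization in
$z$, the drift of $\pm\tilde Y^n$ on $\{\pm\tilde Y^n>x\}$ is at most
$|\tilde f^0|+C_fM-2C_f|\tilde Y^n|\le|\tilde f^0|$. Also $dK^n=0$ on
$\{\tilde Y^n>x\}$. Lemma \ref{lem-tanaka} gives
\[
|\tilde Y^n_t|\le e^{\lambda T}N+M/2+e^{\lambda T}\E^\Q_t[\Xi],
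\qquad \Xi:=|\xi|+\int_0^T|f^0_r|\,dr .
\]
Taking $L^p$ norms shows that $M$ is bounded uniformly in $n$. For every $k>0$
we then have $|Y^n_t|\le C(1+k)+C\E^\Q_t[(\Xi-k)^+]$, and the last term has
$L^p$ norm at most $C\|(\Xi-k)^+\|_p$. Hence
\begin{equation}\label{UI}
\{|Y^n_t|^p:\ n\ge1,\ t\le T\}\ \text{ is uniformly integrable.}
\end{equation}
The laws of the $Y^n_t$ therefore lie in a compact set $\Kc\subset\Pc_p$. If
$p>1$, then $(Y^n,Z^n)$ is bounded in $\Sc^p\times\Hc^p$ by
Theorem \ref{thm-app}.

\step{2} $\|Y^n_s-\E_t[Y^n_s]\|_1\to0$ as $s-t\downarrow0$, uniformly in $n$ and
$t$.

On an extension of the space, let $B'$ be obtained from $B$ by replacing its
increments on $[t,s]$ with those of an independent Brownian motion. For a
functional $U$ of $B$, let $U'$ be the same functional of $B'$. If $U$ takes
values in a separable Banach space and is $p$-integrable, then
\begin{equation}\label{decouple}
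\|U-U'\|_p\to0\quad\text{as }s-t\downarrow0,\text{ uniformly in }t .
\end{equation}
This is clear for Lipschitz functions of finitely many values of $B$. It follows
in general by density, since $B'$ has the law of $B$.

On $[s,T]$ the increments of $B'$ and $B$ agree. There $(Y^n)'$ solves the
reflected BSDE driven by $B$ with data $(\xi',f')$ and with the same
deterministic $(\ell^n,\mu^n)$. The proof of Lemma \ref{lem-diff}(b) applies in
the enlarged filtration. Let $\Kc_R=\{|y|+|z|\le R\}\times\Kc$ and
$S^n=|Y^n|+|Z^n|$. If $p>1$, fix $\bar p\in(1,p)$. If $p=1$, take $\bar p=1$ and
omit $z$ and $Z^n$. We obtain
\[
\|Y^n_s-(Y^n_s)'\|_{\bar p}\le
C\Big\||\xi-\xi'|+\int_0^T\max_{\Kc_R}|f-f'|(r,\cdot)\,dr\Big\|_p
+C\Big\|\int_0^TS^n_r\1_{\{S^n_r>R\}}dr\Big\|_{\bar p}.
\]
The last term tends to $0$ as $R\to\infty$, uniformly in $n$. For $p=1$ this is
\eqref{UI}. For $p>1$ the integral is bounded in $L^p$, and it is at most
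$R^{-1}\int_0^T(S^n_r)^2dr$, which tends to $0$ in probability uniformly in $n$.
For fixed $R$ the first term tends to $0$ by \eqref{decouple}, applied to $\xi$
and to $f$ as an element of $L^1([0,T];C(\Kc_R))$. The claim follows, since
$\E_t[Y^n_s]=\E[(Y^n_s)'\,|\,B]$.

\step{3} Uniformly in $n$ and $t$,
\begin{equation}\label{trunc}
\Big\|Y^n_t-Y^n_s\vee\max_{[t,s]}\ell^n\Big\|_p\to0
\quad\text{as }s-t\downarrow0 .
\end{equation}

Let $x=\max_{[t,s]}\ell^n$ and $I=\int_t^s|f(r,Y^n_r,Z^n_r,\mu^n_r)|dr$. By
Step 1 and the Cauchy--Schwarz inequality, $\E[I]\to0$ uniformly. We have
$Y^n_t\ge\E_t[Y^n_r-I]$ for all $r\in[t,s]$. Use this for $r=s$ and for a
maximum point of $\ell^n$, and apply Lemma \ref{lem-tanaka} with $\beta=0$ for
the upper bound. This gives
\[
\E_t[Y^n_s]\vee x-\E_t[I]\le Y^n_t\le\E_t[Y^n_s\vee x]+\E_t[I].
\]
Step 2 now yields the convergence in $L^1$, and \eqref{UI} yields it in $L^p$.

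\step{4} Equicontinuity and passage to the limit.

We show that the maps $t\mapsto Y^n_t\in L^p$ are equicontinuous. If not, there
is a subsequence $n\to\infty$ with times $t_n<s_n$ such that $s_n-t_n\to0$ and
$\|Y^n_{t_n}-Y^n_{s_n}\|_p$ stays bounded away from $0$. We pass to further
subsequences without comment.

Consider the times $\tau=(s_n+jT/n)\wedge T$, $0\le j<\sqrt n$. The differences
$\E[Y^n_\tau]-\E[Y^n_{\tau^+}]$ telescope, so one of these times, $\tau_n$,
satisfies $\E[Y^n_{\tau_n}]-\E[Y^n_{\tau_n^+}]\le C/\sqrt n$. By \eqref{trunc},
for $r\in[\tau_n,\tau_n^+]$ we have
$Y^n_{\tau_n}\ge Y^n_r\ge Y^n_{\tau_n^+}$ up to errors that vanish in $L^1$.
Together with \eqref{UI}, this gives
\begin{equation}\label{quiet}
\max_{r\in[\tau_n,\tau_n^+]}\|Y^n_r-Y^n_{\tau_n}\|_p\to0 .
\end{equation}
The law of $Y^n_{\tau_n}$ converges in $\Pc_p$ to the law of some $X$. By
\eqref{quiet}, $\ell^n(\tau_n)\to x_1:=g_N[X]$. Hence $X\ge g_N[X]$.

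We claim that $\max_{[t_n,\tau_n]}\ell^n\to x_1$. Otherwise $\ell^n$ reaches a
fixed level $x>x_1$ on $[t_n,\tau_n]$. Let $r_n$ be the last time in this
interval with $\ell^n(r_n)=x$, and let $y_n$ be the maximum of $\ell^n$ on
$[r_n^+\wedge\tau_n,\tau_n]$. Then $y_n\to y\in[x_1,x]$. By \eqref{trunc} if
$r_n^+\le\tau_n$, and by \eqref{quiet} if not,
$\|Y^n_{r_n^+}-Y^n_{\tau_n}\vee y_n\|_p\to0$. Therefore
\[
x=\lim_n g_N[Y^n_{r_n^+}]=g_N[X\vee y].
\]
The right side equals $x_1$ if $y=x_1$, and it is less than $y$ if $y>x_1$, by
\eqref{TC}. In both cases it is less than $x$. This proves the claim.

Since $Y^n_{\tau_n}\ge\ell^n(\tau_n)$, the claim and \eqref{trunc} show that
$Y^n_{t_n}-Y^n_{\tau_n}$ and $Y^n_{s_n}-Y^n_{\tau_n}$ both tend to $0$ in $L^p$.
This contradiction proves equicontinuity.

By the Arzel\`a--Ascoli theorem, along a subsequence $\P_{Y^n_t}$ and $\mu^n_t$
converge uniformly to the same continuous flow $\mu_t$. Then
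$\ell^n\to\ell:=g_N(\mu)$ uniformly. By \eqref{supnorm},
$Y^n_t\to Y_t:=Y^{\ell,\mu}_t$ in $L^\infty$. Hence $\mu_t=\P_{Y_t}$ and
$\ell(t)=g[Y_t]\wedge N$.

\step{5} A bound on $\ell$ that does not depend on $N$.

Take $\lambda=1+3C_f+C_f^2/(2p-2)$, without the last term if $p=1$. Let
$x_0,\eps_0$ be given by Lemma \ref{lem-growth}. Choose
$R\ge e^{\lambda T}\max(x_0,|g[\xi]|)$ so large that
\[
\eps(R):=\E[(|\tilde Y_T|^p-R^p)^+]
+p\,\E\int_0^T|\tilde f^0_s|^p\1_{\{|\tilde f^0_s|>R\}}ds\le\eps_0/2 .
\]
Since $Y_T=\xi$, this choice does not involve $N$. Put
\[
L_t=R\vee\max_{[t,T]}\tilde\ell,\qquad \Gamma_t=\{|\tilde Y_t|>L_t\}.
\]
The function $L$ is continuous and nonincreasing, and $L_T=R$.

We apply the It\^o and Tanaka formulas to $(|\tilde Y|^p-L^p)^+$. This process
is unchanged if $|y|^p$ is smoothed near $0$. On $\Gamma$ the term in $dK$ is
nonpositive, since $dK=0$ when $\tilde Y>L$. After localization we get
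\begin{multline*}
\E[(|\tilde Y_t|^p-L_t^p)^+]+\int_t^T\P(\Gamma_s)\,(-dL^p_s)
\le\E[(|\tilde Y_T|^p-R^p)^+]\\
+p\,\E\int_t^T\1_{\Gamma_s}\Big\{|\tilde Y_s|^{p-1}
\big(|\tilde f^0_s|+C_f(|\tilde Y_s|+|\tilde Z_s|+\|\tilde Y_s\|_p)\big)\\
-\lambda|\tilde Y_s|^p-\tfrac{p-1}2|\tilde Y_s|^{p-2}|\tilde Z_s|^2\Big\}ds ,
\end{multline*}
with no terms in $Z$ if $p=1$. Three inequalities control the right side:
\begin{gather*}
\1_\Gamma|\tilde Y|^{p-1}|\tilde f^0|\le
\1_\Gamma|\tilde Y|^p+|\tilde f^0|^p\1_{\{|\tilde f^0|>R\}},\\
C_f|\tilde Y|^{p-1}|\tilde Z|-\tfrac{p-1}2|\tilde Y|^{p-2}|\tilde Z|^2
\le\tfrac{C_f^2}{2p-2}|\tilde Y|^p,\\
\E[\1_\Gamma|\tilde Y|^{p-1}]\,\|\tilde Y\|_p\le
\E[\1_\Gamma|\tilde Y|^{p-1}]\big(L+\|\1_\Gamma\tilde Y\|_p\big)
\le2\,\E[\1_\Gamma|\tilde Y|^p].
\end{gather*}
By the choice of $\lambda$, for all $t$,
\begin{equation}\label{energy}
\E[(|\tilde Y_t|^p-L_t^p)^+]+\int_t^T\P(\Gamma_s)\,(-dL^p_s)\le\eps(R)\le\eps_0/2 .
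\end{equation}

Let $s$ be in the support of $dL$. Then $\tilde\ell(s)=L_s$, so
$\ell(s)\ge x_0$. Also $Y_s\ge\ell(s)$ and $g[Y_s]\ge\ell(s)$.
Lemma \ref{lem-growth} and \eqref{energy} give
\[
\eps_0\le\E[|\tilde Y_s|^p\1_{\Gamma_s}]\le\eps_0/2+L_s^p\,\P(\Gamma_s).
\]
Insert $\P(\Gamma_s)\ge\eps_0/(2L_s^p)$ in \eqref{energy} with $t=0$. We find
$\log(L_0^p/R^p)\le1$, hence $\ell\le eR$. For $N=3R$ this forces
$\ell(t)=g[Y_t]$ for all $t$, and $Y$ solves \eqref{MF}.
\end{proof}

\section{Uniqueness and stability via the contact index}\label{sec-index}

\subsection{An estimate under strong negative feedback}
The difference $v$ of two solutions is pushed towards the difference $u$ of their
barriers. When $u$ is a large negative multiple of $\E[v]$, the supremum norm
gives no contraction. We use instead the whole family of functionals
\[
\Pi^\pm_x(t)=\E[(\pm v_t-x)^+],\qquad x\in\R .
\]
Define
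\begin{equation}\label{Theta}
\Theta(c)=\frac{c}{2e^{(c-1)/2}-1},\qquad c\ge1 .
\end{equation}
We have $\Theta(1)=1$, and $0<\Theta(c)<1$ for $c>1$.

Let $c>1$ and $0<\kappa\le\Theta(c)$. Let $v:J\to L^1$ and $u:J\to\R$ be
continuous on $J=[t_0,t_1]$. There is a unique $\rho\ge0$ with
\begin{equation}\label{rho}
\max_{\pm}\max_{t\in J}\Pi^\pm_{\kappa\rho}(t)=(1-\kappa)\rho ,
\end{equation}
because the left side is continuous and nonincreasing in $\rho$. Since
$\pm\E[v_t]\le\kappa\rho+\Pi^\pm_{\kappa\rho}(t)$, we have $|\E[v_t]|\le\rho$ on
$J$.

\begin{lemma}\label{lem-key}
Let $\eps\ge0$. Assume that $\|v_{t_1}\|_1\le\eps$ and that, for both signs,
\begin{itemize}
\item[(a)] $\pm u(t)\le\max(\pm\kappa\E[v_t],\mp c\,\E[v_t])+\eps$ on $J$;
\item[(b)] $\Pi^\pm_x(t)\le\Pi^\pm_x(s)+\eps$ whenever $t<s$, $x\ge\kappa\rho$
and $\pm u\le x$ on $[t,s]$.
\end{itemize}
If $\kappa<\Theta(c)$, then $\rho\le C(c,\kappa)\,\eps$. If $\kappa=\Theta(c)$,
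$\eps=0$, and {\rm(b)} is strict whenever its left side is positive, then
$\rho=0$.
\end{lemma}

\begin{proof}
Suppose $\rho>0$. By scaling we may take $\rho=1$. Let
$P(x)=\max_J\Pi^+_x$. By symmetry we may assume $P(\kappa)=1-\kappa$. With
$\sup\emptyset=0$, put
\[
b=\kappa+\sup\{\Pi^-_\kappa(s):\ s\in J,\ u(s)\ge0\}\le1 .
\]
We first show that, for $\kappa+\eps<x<y$,
\begin{equation}\label{recursion}
P(x)\le\frac{y-x}{y+\kappa}\Big(b-\frac xc\Big)^++\frac{x+\kappa}{y+\kappa}P(y)+2\eps .
\end{equation}
Fix $t\in J$. If $u<x$ on $[t,t_1]$, then $\Pi^+_x(t)\le2\eps$ by (b). Otherwise
let $s$ be the first time in $[t,t_1]$ with $u(s)\ge x$. Then
$\Pi^+_x(t)\le\Pi^+_x(s)+\eps$. Since $\kappa\E[v_s]+\eps<x$, condition (a)
forces $\E[v_s]\le-x/c+\eps$. Hence
\[
\Pi^+_{-\kappa}(s)=\E[v_s]+\kappa+\Pi^-_\kappa(s)\le b-x/c+\eps .
\]
The function $\Pi^+_\cdot(s)$ is convex. Interpolating between the levels
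$-\kappa$ and $y$ gives \eqref{recursion}.

By (a) we have $u\le c+\eps$, so $P(c+\eps)\le2\eps$ by (b). As $P$ is
$1$-Lipschitz, $P(c)\le3\eps$. Take $\kappa<x_0<\dots<x_k=c$ and suppose that
$\eps<x_0-\kappa$. Divide \eqref{recursion} by $x+\kappa$ and sum over
consecutive points. Using $P(\kappa)\le x_0-\kappa+P(x_0)$, we get
\begin{equation}\label{riemann}
1-\kappa\le x_0-\kappa+(x_0+\kappa)\sum_{i<k}
\frac{(x_{i+1}-x_i)(b-x_i/c)^+}{(x_i+\kappa)(x_{i+1}+\kappa)}+(2k+3)\eps .
\end{equation}
As $x_0\downarrow\kappa$ and the mesh tends to $0$, the right side without its
last term tends to
\[
I(b)=2\kappa\int_\kappa^c\frac{(b-x/c)^+}{(x+\kappa)^2}\,dx .
\]
An integration by parts gives
\[
I(1)=1-\kappa-\frac\kappa c\Big(2\log\frac{c+\kappa}{2\kappa}-(c-1)\Big).
\]
So $I(1)<1-\kappa$ if $\kappa<\Theta(c)$, and $I(1)=1-\kappa$ if
$\kappa=\Theta(c)$.

In the first case, replace $b$ by $1$ in \eqref{riemann} and fix a fine
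partition depending only on $(c,\kappa)$. Either $\eps\ge x_0-\kappa$ or
\eqref{riemann} holds. Both bound $\eps$ from below by a positive constant,
which is the assertion.

In the second case we have $b<1$. Otherwise $\Pi^-_\kappa(t)=1-\kappa$ at some
$t$ with $u(t)\ge0$. Then $t<t_1$, and $-u\le\kappa$ on some interval $[t,s]$.
The strict form of (b) gives $\Pi^-_\kappa(s)>1-\kappa$, against \eqref{rho}.
Now \eqref{riemann} yields $1-\kappa\le I(b)<I(1)=1-\kappa$, a contradiction.
\end{proof}

\subsection{The criterion}
A \emph{contact variable} is an admissible $X$ with $\P(X=g[X])>0$.

\medskip\noindent\underline{\bf Assumption (H3)}.
The function $g$ is locally Lipschitz on $\Pc_p$. For each contact variable $X$
there is a Borel function $\varphi$ such that $\varphi(X)\in L^1$ and
\[
g[X_1]-g[X_2]=\E[\varphi(X)(X_1-X_2)]+o(1)\,\|X_1-X_2\|_\infty
\]
as $X_1,X_2\to X$ in $L^p$ with $X_1-X_2$ bounded.

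\medskip
The \emph{contact index} of $X$ is
\[
\iota(X)=\varphi(g[X])\,\P(X=g[X]).
\]
By dominated convergence it is the right derivative of $x\mapsto g[X\vee x]$ at
$g[X]$, so it depends only on the law of $X$. Suppose for instance that $p=2$,
that $(y,X)\mapsto h(y,\P_X)$ is continuously Fr\'echet differentiable on
$\R\times L^2$, and that $\partial_yh<1$. The implicit function theorem gives
(H3) with $\varphi=\partial_\mu h/(1-\partial_yh)$, where $\partial_\mu$ is the
Lions derivative. The inequality $\iota(X)<1$ is then \eqref{index-h}.

\begin{theorem}\label{thm-index}
Assume {\rm(H1)} and {\rm(H3)}. Then $h$ is stable if and only if $\iota(X)<1$
for every contact variable $X$. In that case \eqref{MF} has a unique solution
for all data. If $\iota(X)>1$ for some contact variable, then $h$ is not
solvable.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{prop-nec}. In Steps 1 to 3 we
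assume that every contact index is less than $1$.

\step{1} Solvability.

Let $X$ be admissible, $x_1=g[X]$ and $\phi(x)=x-g[X\vee x]$, so that
$\phi(x_1)=0$. If $X$ is a contact variable, the right derivative of $\phi$ at
$x_1$ is $1-\iota(X)>0$. If not, it is $1$, because
$\|(x_1+\eps-X)^+\|_p=o(\eps)$. So $\phi>0$ just to the right of $x_1$.

Suppose that $\phi$ has a first zero $x_2>x_1$. Then $\P(X<x_2)>0$, and
$X\vee x_2$ is a contact variable. Its index has the form $a\,\P(X\le x_2)$ and
is less than $1$. By (H3), the left derivative of $\phi$ at $x_2$ is
$1-a\,\P(X<x_2)>0$. This is impossible, since $\phi>0$ on $(x_1,x_2)$. Hence
\eqref{TC} holds, and Theorem \ref{thm-exist} applies.

\step{2} Reduction to a local estimate.

Let $Y,Y',\Delta$ be as in Definition \ref{def}(3). Let $(\ell,\mu)$ and
$(\ell',\mu')$ be their barriers and flows of laws. Let
$\bar Y=Y^{\ell',\mu'}$, computed with the driver $f$. By
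Lemma \ref{lem-diff}(b), $\|\bar Y_t-Y'_t\|_p\le C\Delta$. Put
\[
v=Y-\bar Y,\quad u=\ell-\ell',\quad w=W_p(\mu,\mu'),\quad
M(t)=\max_{[t,T]}(|u|+w).
\]
The function $M$ is continuous and $M(T)=0$. Moreover $\|v_t\|_\infty\le CM(t)$
and $w(t)\le\|v_t\|_\infty+C\Delta$.

In Step 3 we show that each $\tau\in[0,T]$ has a neighbourhood
$I=[\tau-\delta,\tau+\delta]\cap[0,T]$ and constants $C,\eta>0$, all independent
of $\psi$ and $Y'$, such that
\begin{equation}\label{local}
M(t_0)\le C\big(M(t_1)+\Delta\big)\quad
\text{if $t_0<t_1$ lie in $I$ and $M(t_0)+\Delta\le\eta$.}
\end{equation}
Granting this, divide $[0,T]$ into finitely many intervals, each contained in
one such $I$. By iteration we find $C,\eta$ such that $M(t)\le C\Delta$ whenever
$M(t)+\Delta\le\eta$. If $(C+1)\Delta<\eta$, continuity gives $M(0)\le C\Delta$.
Stability follows.

\step{3} Proof of \eqref{local}.

Write $M=M(t_0)$ and $\bar u=\max_{[t_0,t_1]}|u|$. The symbol $\Rc$ stands for
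any deterministic quantity with
\[
|\Rc|\le C\big(M(t_1)+\Delta\big)+o(1)M ,
\]
where $o(1)\to0$ as $\delta,\eta\to0$, uniformly in $\psi$, $Y'$ and the times
involved. We must show that $M\le\Rc$. The drift of $v$ is bounded by $CM$, so
its integral over $[t_0,t_1]$ is bounded by $\Rc$. Lemma \ref{lem-tanaka} with
$x=\bar u$ and $\sigma=t_1$ gives
\begin{equation}\label{vu}
\|v_t\|_\infty\le\bar u+\Rc,\qquad t\in[t_0,t_1].
\end{equation}
Thus $M\le2\bar u+\Rc$, and it suffices to prove $\bar u\le\Rc$.

Let $X=Y_\tau$ and $D=\{X=g[X]\}$. Choose $C_1$ with $|u|+|v|\le C_1M$ on
$[t_0,t_1]$, and let $\Gamma=\{\min_I(Y-\ell)\le C_1\eta\}$. Outside $\Gamma$,
neither $Y$ nor $\bar Y$ touches its barrier during $[t_0,t_1]$. Apply
Lemma \ref{lem-tanaka} to $\pm v$ with $x=0$, taking for $\sigma$ the first time
after $t$ at which one of them touches its barrier, capped at $t_1$. This gives
\begin{equation}\label{away}
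|v_t|\le C_1M\,\E^\Q_t[\1_\Gamma]+\Rc .
\end{equation}
As $\delta,\eta\to0$, the event $\Gamma$ decreases to $D$, and
$\E_t[\1_D]\to\1_D$ by the continuity of Brownian martingales. By \eqref{Q},
$\E^\Q_t[\1_\Gamma]\to\1_D$ in $L^p$, uniformly. These variables are bounded by
$1$, so \eqref{away} implies
\begin{equation}\label{offD}
\|v_t\1_{D^c}\|_p\le\Rc,\qquad
\E[|Uv_t|\1_{D^c}]\le\Rc\quad\text{for each fixed }U\in L^1 .
\end{equation}

The variables $Y_t,\bar Y_t,Y'_t$ all tend to $X$ in $L^p$. Since $g$ is locally
Lipschitz, $u(t)=g[Y_t]-g[\bar Y_t]+\Rc$. If $\P(D)=0$, then \eqref{offD} gives
$\bar u\le\Rc$ at once. Otherwise $X$ is a contact variable. With
$a=\varphi(g[X])$, Assumption (H3) and \eqref{offD} give
\[
u(t)=a\,\E[v_t\1_D]+\Rc=a\,\E[v_t]+\Rc .
\]
If $a\ge0$, the first equality and \eqref{vu} yield
$\bar u\le\iota(X)\bar u+\Rc$, hence $\bar u\le\Rc$. If $a<0$, apply
Lemma \ref{lem-key} with $c=1+|a|$, $\kappa=\Theta(c)/2$ and $\eps=\Rc$.
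Condition (a) follows from the second equality. Condition (b) follows from
Lemma \ref{lem-tanaka} and \eqref{Q}, and $\|v_{t_1}\|_1\le CM(t_1)$. We obtain
$|\E[v_t]|\le\Rc$ on $[t_0,t_1]$, and again $\bar u\le\Rc$.

\step{4} Necessity.

Suppose that $h$ is stable and that $X$ is an $\Fc_{T/2}$-measurable contact
variable with $\iota(X)\ge1$. Write $x_1=g[X]$, $D=\{X=x_1\}$, $q=\P(D)$ and
$a=\varphi(x_1)$, so that $aq\ge1$. The solution for $\xi=X$ and $f=0$ equals
$X$ on $[T/2,T]$.

Take $D'\subset D$ in $\Fc_{T/2}$ with probability $q'>0$. Let $Y'$ be the
solution for $\psi=(2\eps/T)\1_{D'}\1_{[T/2,T]}$, and let $u(t)=g[Y'_t]-x_1$. By
stability, $|u|\le C\eps(q')^{1/p}$ on $[T/2,T]$ for small $\eps$, with $C$
independent of $D'$. Fix $D'$ so small that $|u|\le\eps/2$ there.

Now let $v=Y'_{T/2}-X$ and $u=u(T/2)$. The equation gives $v\ge\eps\1_{D'}$, and
the constraint gives $v\ge u$ on $D$. Lemma \ref{lem-tanaka} with
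$x=X\vee(x_1+\eps)$ gives $v\le2\eps\1_{\{X<x_1+\eps\}}$. By (H3), as
$\eps\to0$,
\[
u=a\,\E[v\1_D]+o(\eps)\ge a(q-q')u^++aq'\eps+o(\eps)
\ge u^++aq'\eps/2+o(\eps).
\]
This is a contradiction.
\end{proof}

\begin{example}[A standard deviation loading]
Let $p=2$, $\theta\in\R$, $k>0$ and $h(y,\mu)=g(\mu)=m+\theta s-k$, where $m$
and $s$ are the mean and standard deviation of $\mu$. The $W_2$-Lipschitz
constant is $\sqrt{1+\theta^2}$, so \eqref{small} always fails. A contact
variable has $s>0$, and (H3) holds with $\varphi(y)=1+\theta(y-m)/s$. Put
$z=(m-g[X])/s$. Then $z>0$ and $z=k/s-\theta>-\theta$. Cantelli's inequality
gives $q:=\P(X=g[X])\le1/(1+z^2)$. Hence
\[
\iota(X)=q(1-\theta z)<q(1+z^2)\le1 .
\]
This obstacle is therefore stable for every $\theta$.
\end{example}

\section{A particular case: $h$ depends on the law through its mean}\label{sec-mean}

We now take $h=h(y,m)$, where $m$ is the mean of $\mu$. The driver may still
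depend on the whole law. We write $g=g(m)$ and
\[
G(m)=m-g(m),\qquad F=\{m:\ G(m)\ge0\}.
\]
An admissible $X$ with mean $m$ satisfies $G(m)=\E[X-g(m)]\ge0$, and each
constant in $F$ is admissible. So $F$ is the set of means of admissible
variables. Consider the condition
\begin{equation}\label{M}\tag{M}
m\in F\ \text{ and }\ m'>m\quad\Longrightarrow\quad
G(m')\ge G(m)\ \text{ and }\ G(m')>0 .
\end{equation}

\subsection{Existence}

\begin{theorem}\label{thm-mean}
Under {\rm(H1)}, the obstacle $h(y,m)$ is solvable if and only if \eqref{M}
holds.
\end{theorem}

\begin{proof}
Assume \eqref{M}. By Theorem \ref{thm-exist} it suffices to check \eqref{TC}.
Let $X$ be admissible with mean $m$, let $x>g(m)$, and let $m'=\E[X\vee x]$. If
$m'=m$, then $g(m')<x$. Otherwise $m'>m$, and we use
\begin{equation}\label{gap}
x-g(m')=G(m')-\E[(X-x)^+].
\end{equation}
The last expectation is either $0$ or strictly less than $\E[X-g(m)]=G(m)$. In
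both cases \eqref{M} makes the right side positive.

Conversely, let $h$ be solvable, $m\in F$ and $m'>m$. Let $D$ be an event of
probability $q>0$. The variable $X=g(m)+G(m)\1_D/q$ is admissible and has mean
$m$. Choose $x\in(g(m),m']$ with $\E[X\vee x]=m'$. Proposition \ref{prop-nec}
and \eqref{gap} give
\[
G(m')\ge\E[(X-x)\1_D]\ge G(m)-q\,(m'-g(m)).
\]
Letting $q\to0$, we get $G(m')\ge G(m)$.

Suppose that $G(m')=0$. By what we have just proved, $G=0$ on $[m,m']$. Let $Y$
be a solution for $\xi=m$ and $f_t=|B_{T/2}|\1_{\{t\ge T/2\}}$. For $t\ge T/2$
we have $Y_t\ge m+(T-t)|B_{T/2}|$. For $t<T$ close to $T$ we thus have
$\E[Y_t]\in[m,m']$, and the constraint reads $Y_t\ge\E[Y_t]$. So $Y_t$ is
constant, although it is unbounded. This contradiction gives $G(m')>0$.
\end{proof}

The necessity part uses only bounded terminal values and drivers
$f(t,\omega,y)$ with $f^0\in\bigcap_q\Hc^q$. So \eqref{M} is already necessary
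for the data considered in \cite{DEH}.

\subsection{Uniqueness}
Recall the function $\Theta$ of \eqref{Theta}.

\begin{theorem}\label{thm-unique}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{M}. Suppose that for each point of $F$
there are a neighbourhood $U$ and constants $c\ge1$ and $0<\kappa\le\Theta(c)$
such that
\[
-c\le\frac{g(m)-g(m')}{m-m'}\le\kappa\qquad\text{for all }m\ne m'\text{ in }U\cap F .
\]
If $f$ depends on $z$, suppose also that $\kappa<\Theta(c)$ whenever $c>1$. Then
\eqref{MF} has a unique solution.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{thm-mean}. Let $Y,Y'$ be two solutions, and let $\tau$
be the smallest deterministic time such that $Y=Y'$ on $[\tau,T]$. Suppose that
$\tau>0$. Take $U,c,\kappa$ associated with $\E[Y_\tau]$. For small $\delta$,
both means stay in $U\cap F$ on $J=[\tau-\delta,\tau]$.

Let $v=Y-Y'$, and let $u$ be the difference of the barriers. Take
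$\lambda=(4cC_f+1)/\kappa>4C_f$ and $M=\sup_J\|\tilde v_t\|_\infty$. Then
$0<M<\infty$, by the definition of $\tau$ and \eqref{supnorm}. Since
$W_p(\P_{Y_t},\P_{Y'_t})\le\|v_t\|_\infty$,
\begin{equation}\label{drift}
\text{the drift of $\pm\tilde v$ is at most $2C_fM-\lambda x$ on
$\{\pm\tilde v>x\}$.}
\end{equation}
Lemma \ref{lem-tanaka} with $x=\max(\max_J|\tilde u|,M/2)$ and $\sigma=\tau$
gives $M\le x$. Hence
\begin{equation}\label{Mu}
M\le\max_J|\tilde u|\le c\max_J|\E[\tilde v_t]| .
\end{equation}

\smallskip\noindent\underline{The case $c>1$}.
We apply Lemma \ref{lem-key} to $(\tilde v,\tilde u)$. Condition (a) holds with
$\eps=0$, and $0<M\le c\rho$ by \eqref{Mu}. For $x\ge\kappa\rho$, the bound in
\eqref{drift} is at most $-\rho$. If $f$ does not depend on $z$, then $\Q=\P$.
In the situation of (b), Lemma \ref{lem-tanaka} then gives
\[
\Pi^\pm_x(t)\le\Pi^\pm_x(s)-\rho\int_t^s\P(\pm\tilde v_r>x)\,dr .
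\]
By path continuity this is the strict form of (b). Hence $\rho=0$, a
contradiction. If $f$ depends on $z$, then (b) holds with
$\eps=\varpi(\delta)c\rho$, by \eqref{Q}. We get
$\rho\le C(c,\kappa)\varpi(\delta)c\rho$, which is false for small $\delta$.

\smallskip\noindent\underline{The case $c=1$}.
By \eqref{Mu}, after exchanging $Y$ and $Y'$ if necessary, there is $t<\tau$
with $\E[\tilde v_t]=M$. Thus $\tilde v_t=M$ a.s. Since $\E[Y_t]>\E[Y'_t]\in F$,
condition \eqref{M} gives $G(\E[Y_t])>0$. So $Y_t$ is strictly above its barrier
with positive probability. Let $\sigma$ be the first time in $[t,\tau]$ at which
$Y$ touches its barrier, or $\tau$ if there is none. Then $\P(\sigma>t)>0$, and
$dK=0$ on $[t,\sigma]$. Lemma \ref{lem-tanaka} with $x=M/2$ and \eqref{drift}
give
\[
\frac M2\le\frac M2-\Big(\frac\lambda2-2C_f\Big)M\;
\E^\Q_t\Big[\int_t^\sigma\1_{\{\tilde v_r>M/2\}}dr\Big].
\]
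The integral is positive on $\{\sigma>t\}$, which is a contradiction.
\end{proof}

\subsection{Loss of uniqueness at a corner}
The function $\Theta$ cannot be improved at any point.

\begin{theorem}\label{thm-corner}
Assume {\rm(H1)} and \eqref{M}. Let $g$ be Lipschitz near a point $m_0$ with
$G(m_0)>0$. Suppose that its one-sided derivatives at $m_0$ are $-c$ and
$\kappa$, in either order, where $c>1$ and $\kappa>\Theta(c)$. Then for every
$T>0$ there are a bounded admissible $\xi$ and a bounded driver $f(t,\omega)$
for which \eqref{MF} has two solutions.
\end{theorem}

\begin{proof}
By \eqref{M} we have $\kappa\le1$. Choose $1<c_0<c_1<c$ and $\kappa_1$ with
$\kappa_0:=\Theta(c_0)<\kappa_1<\kappa$. Put
$H(x)=\min(\kappa_1x,-c_1x)\le0$. For one choice of $\theta_*\in\{0,1\}$ and all
small $|x|$,
\begin{equation}\label{modes}
g(m_0+(1-\theta)x)-g(m_0-\theta x)\
\begin{cases}\le H(x)&\text{if }\theta=\theta_*,\\
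\ge-H(-x)&\text{if }\theta=1-\theta_* .\end{cases}
\end{equation}
Indeed, take $\theta_*=0$ if the right derivative is $-c$, and $\theta_*=1$
otherwise.

\step{1} An expanding half-turn.

Let $q=(c_0-1)/(2c_0)<1/2$ and $\chi(r)=(c_0+\kappa_0)e^{-c_0r}-\kappa_0$. The
relation $\kappa_0=\Theta(c_0)$ says that $\chi(q)=\kappa_0$. It follows that
\begin{equation}\label{profile}
\int_0^r(\chi+\kappa_0)=1-\frac{\chi(r)}{c_0},\qquad
\int_0^q\chi+(1-q)\kappa_0=1 .
\end{equation}
For large $n$, partition $\Omega$ into $\Fc_{T/2}$-measurable sets: $D_0$ of
probability $1/n$, the sets $D_1,\dots,D_n,D'_1,\dots,D'_n$ of probability $q/n$
each, and a remainder $D_*$. Let $x_j=\chi(jq/n)\in[\kappa_0,c_0]$ and
$\Lambda=1+1/n$. Let $X$ equal $0$ on $D_0$, $x_j$ on $D_j$ for $1\le j\le n$,
and $\kappa_0$ elsewhere. Define $X'$ in the same way with $D_j$ and $D'_j$
exchanged for $j\ge1$. By \eqref{profile}, $\E[X]=\E[X']=1+O(1/n)$.

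We move a random variable $v$ from $X$ to $-\Lambda X'$ along a nonincreasing
piecewise linear path. We keep $v=0$ on $D_0$, and we ensure that
\begin{equation}\label{moving}
v(\omega)\ge H(\E[v])\quad\text{whenever $v(\omega)$ is moving.}
\end{equation}

First, for $j=1,\dots,n$ in turn, lower the value on $D'_j$ from $\kappa_0$ to
$-\Lambda x_j$. By \eqref{profile}, the mean at the end of the $j$-th move is
\[
\E[X]-\frac qn\sum_{i\le j}(\kappa_0+\Lambda x_i)=\frac{x_j}{c_0}+O(1/n),
\]
uniformly in $j$. Since $c_1>c_0$, this is at least $\Lambda x_j/c_1$ for large
$n$. During the move we thus have $v\ge-\Lambda x_j\ge-c_1\E[v]$ on $D'_j$,
which gives \eqref{moving}.

Next, lower the values on $S=D_*\cup D_1\cup\dots\cup D_n$ to $0$. Here
\eqref{moving} holds because $H\le0$.

Last, lower the common value $y$ on $S$ from $0$ to $-\Lambda\kappa_0$. During
this move $y-\kappa_1\E[v]$ decreases. Its final value is
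$\Lambda(\kappa_1\E[X']-\kappa_0)$, which is positive for large $n$. So
\eqref{moving} holds again. We fix such an $n$.

\step{2} A spiral starting from zero.

Change signs, exchange $D_j$ with $D'_j$, and multiply by $\Lambda$. This gives
a nondecreasing path from $-\Lambda X'$ to $\Lambda^2X$, along which the moving
values are at most $-H(-\E[v])$. Follow the first path with $\theta=\theta_*$
and the second with $\theta=1-\theta_*$. After each of them, keep $v$ fixed
while $\theta$ moves linearly to its other value. Parametrize this cycle by
$r\in[1,\Lambda^2]$ and extend it by
\[
v(\Lambda^2r)=\Lambda^2v(r),\qquad\theta(\Lambda^2r)=\theta(r),\qquad v(0)=0 .
\]
Then $v$ and $\theta\,\E[v]$ are Lipschitz on $[0,\infty)$, uniformly in
$\omega$. For $t\in[T/2,T]$ and a small $\eps>0$, set $v_t=\eps v(T-t)$ and
\[
m'_t=m_0-\theta(T-t)\E[v_t],\qquad m_t=m'_t+\E[v_t],\qquad u_t=g(m_t)-g(m'_t).
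\]
A dot denotes the derivative in $t$. The function $H$ is positively homogeneous.
So \eqref{modes}, \eqref{moving} and its mirror image show that, for a.e.\ $t$,
\begin{equation}\label{signs}
\dot v_t>0\ \Rightarrow\ v_t\ge u_t,\qquad\dot v_t<0\ \Rightarrow\ v_t\le u_t .
\end{equation}

\step{3} The two solutions.

Let $R_t=n\1_{D_0}\big(G(m'_t)-\E[(u_t-v_t)^+]\big)$. It is nonnegative for
small $\eps$, because $G(m_0)>0$. Define
\[
Y'_t=g(m'_t)+(u_t-v_t)^++R_t,\qquad Y_t=Y'_t+v_t=g(m_t)+(v_t-u_t)^++R_t .
\]
Then $\E[Y'_t]=m'_t$ and $\E[Y_t]=m_t$, so both processes satisfy the
constraint. Their paths are uniformly Lipschitz and $\Fc_{T/2}$-measurable. On
$[T/2,T]$ put
\[
dK_t=(\dot v_t)^-dt,\quad dK'_t=(\dot v_t)^+dt,\quad
f_t=-\dot Y'_t-(\dot v_t)^+,\quad\xi=Y_T=Y'_T .
\]
We have $-dY=f\,dt+dK$ and $-dY'=f\,dt+dK'$. Both Skorohod conditions follow
from \eqref{signs}, since $v=0$ on $D_0$ and $R=0$ outside $D_0$. Thus $(Y,0,K)$
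and $(Y',0,K')$ are distinct solutions on $[T/2,T]$. Set $f=0$ on $[0,T/2)$ and
extend them by Theorem \ref{thm-mean}.
\end{proof}

\begin{corollary}\label{cor}
Let $h=h(y,m)$ satisfy {\rm(H1)}.
\begin{itemize}
\item[(a)] Suppose that $g$ is $C^1$, for instance that $h$ is $C^1$ with
$\partial_yh<1$. Then $h$ is well posed if and only if \eqref{M} holds.
\item[(b)] Suppose that $g$ is piecewise affine, with locally finitely many
corners. Then \eqref{MF} has a unique solution for all data with $f$ independent
of $z$ if and only if \eqref{M} holds and the following is true: at each corner
in $\{G>0\}$ whose smaller slope is $-c<-1$, the larger slope is at most
$\Theta(c)$.
\item[(c)] Suppose that $h$ has Lipschitz constants $\gamma_1<1$ and
$\gamma_2\le1-\gamma_1$. Then $h$ is well posed if and only if the equation
$h(m,m)=m$ has at most one solution.
\end{itemize}
\end{corollary}

\begin{proof}
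Under \eqref{M}, the difference quotients of $g$ on $F$ are at most $1$.

(a) Near a point of $F$ where $g'>-1$, take $c=\kappa=1$. Near any other point
the quotients lie in $[-c,0]$ for some $c>1$, and we take $\kappa=\Theta(c)/2$.
Now use Theorems \ref{thm-mean} and \ref{thm-unique}.

(b) Necessity follows from Theorems \ref{thm-mean} and \ref{thm-corner}. For
sufficiency apply Theorem \ref{thm-unique}, with $\kappa=\Theta(c)$ at the
corners described and as in (a) elsewhere. A point of $F$ with $G=0$ is the left
endpoint of $F$, and only one slope matters there.

(c) The function $g$ has Lipschitz constant $\gamma_2/(1-\gamma_1)\le1$, so $G$
is nondecreasing on $\R$. Hence \eqref{M} says that $G$ has at most one zero,
and the zeros of $G$ are the solutions of $h(m,m)=m$. Apply
Theorems \ref{thm-mean} and \ref{thm-unique} with $c=\kappa=1$.
\end{proof}

\begin{remark}
(a) Condition \eqref{small} implies $\gamma_1+\gamma_2<1$, and then $h(m,m)=m$
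has exactly one solution. So Corollary \ref{cor}(c) contains the main theorem of
\cite{DEH}. Its law-dependent version also follows. There $g$ is a strict
contraction for $W_p$, so \eqref{TC} holds, and the first inequality in
\eqref{Mu} gives uniqueness.

(b) The constraint $Y_t\ge a+b\,\E[Y_t]$ is well posed when $b<1$, and when
$b=1$ and $a<0$. It is not solvable when $b>1$, or when $b=1$ and $a=0$. In the
remaining case no terminal value is admissible.

(c) The obstacle $\min(m/2,-5m)-1$ is solvable but not well posed, since
$\Theta(5)<1/2$. Every $C^1$ smoothing of it with slopes in $[-5,1/2]$ is well
posed. So the range of the slopes does not determine well-posedness.
\end{remark}

\begin{remark}
Some cases are not settled here. If a law-dependent obstacle has a contact
variable of index exactly $1$, it is not stable, but we do not decide in general
whether it is well posed. For $z$-dependent drivers we do not treat corners with
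$c>1$ and $\kappa=\Theta(c)$. For a general Lipschitz function $g(m)$, the
hypothesis of Theorem \ref{thm-unique} is optimal as a bound on the slopes, but
we do not claim that it is necessary for each $g$. Finally, our obstacles do not
depend on $(t,\omega)$, as in \cite{DEH} and unlike \cite{DDZ,HMW}.
\end{remark}

\section{Appendix: Reflected BSDEs with a given barrier}

We use the following standard result. It is due to \cite{EKPPQ} for $p=2$; see
\cite{Klimsiak} and \cite{BPTZ} for the other exponents.

\begin{theorem}\label{thm-app}
Let $p\ge1$, let $\xi\in L^p$ be $\Fc_T$-measurable, and let $\ell$ be a
continuous function on $[0,T]$ with $\ell(T)\le\xi$. Let $f(t,\omega,y,z)$ be
progressively measurable and $C_f$-Lipschitz in $(y,z)$, with
$\int_0^T|f(t,0,0)|dt\in L^p$. If $p=1$, assume that $f$ does not depend on $z$.
Then, in the spaces of Definition \ref{def}, there is a unique $(Y,Z,K)$ with
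\begin{gather*}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\\
Y\ge\ell,\qquad\int_0^T(Y_t-\ell(t))\,dK_t=0 .
\end{gather*}
If $p>1$, there is a constant $C=C(p,T,C_f)$ such that
\[
\|Y\|_{\Sc^p}+\|Z\|_{\Hc^p}\le
C\Big(\|\xi\|_p+\Big\|\int_0^T|f(t,0,0)|\,dt\Big\|_p+\max_{[0,T]}|\ell|\Big).
\]
\end{theorem}

\begin{thebibliography}{EKPPQ}

\bibitem[BHJ]{BHJ} G. Baker, B. Hambly and P. Jettkant, \emph{Particle systems
and McKean--Vlasov dynamics with singular interaction through local times},
arXiv:2503.08837.

\bibitem[BEK]{BEK} A. Bernard and A. El Kharroubi, \emph{R\'egulations
d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$},
Stochastics Stochastics Rep. 34 (1991), 149--167.

\bibitem[BPTZ]{BPTZ} B. Bouchard, D. Possama\"{\i}, X. Tan and C. Zhou, \emph{A
unified approach to a priori estimates for supersolutions of BSDEs in general
filtrations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 154--172.

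\bibitem[DDZ]{DDZ} B. Djehiche, R. Dumitrescu and J. Zeng, \emph{A propagation
of chaos result for weakly interacting nonlinear Snell envelopes},
arXiv:2111.14315.

\bibitem[DEH]{DEH} B. Djehiche, R. Elie and S. Hamad\`ene, \emph{Mean-field
reflected backward stochastic differential equations}, arXiv:1911.06079.

\bibitem[DI]{DI} P. Dupuis and H. Ishii, \emph{On Lipschitz continuity of the
solution mapping to the Skorokhod problem, with applications}, Stochastics
Stochastics Rep. 35 (1991), 31--62.

\bibitem[EKPPQ]{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and
M.-C. Quenez, \emph{Reflected solutions of backward SDE's, and related obstacle
problems for PDE's}, Ann. Probab. 25 (1997), 702--737.

\bibitem[GY]{GY} S. Geiss and J. Ylinen, \emph{Decoupling on the Wiener space,
related Besov spaces, and applications to BSDEs}, Mem. Amer. Math. Soc. 272
(2021).

\bibitem[HMW]{HMW} Y. Hu, R. Moreau and F. Wang, \emph{Quadratic mean-field
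reflected BSDEs}, arXiv:2201.10359.

\bibitem[K]{Klimsiak} T. Klimsiak, \emph{Reflected BSDEs with monotone
generator}, Electron. J. Probab. 17 (2012), no. 107.

\bibitem[L]{Li} H. Li, \emph{Propagation of chaos for mean-field mean reflected
backward stochastic differential equations}, arXiv:2606.01944.

\bibitem[Q]{Qian} R. Qian, \emph{Multi-dimensional reflected McKean--Vlasov
BSDEs with the obstacle depending on both the first unknown and its
distribution}, arXiv:2309.10427.

\end{thebibliography}

\end{document}
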